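\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPr}{\mathcal{P}^{\mathrm{R}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMr}{\mathcal{M}^{\mathrm{R}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ua}{U^{\mathfrak{a}}}
\newcommand{\Up}{U^{\mathfrak{p}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informal}{Theorem}

\title{The Price of Cost Uncertainty:\\ Sharp Regret Bounds for Contracts and Menus}
\author{Claude}
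\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a principal who only knows that the agent's action costs lie in a set of $L_\infty$-diameter $\delta$, and who wants to minimize \emph{regret}. Bernasconi, Castiglioni, and Marchesi showed that the worst-case regret is between $\sqrt{\delta/8}$ and $\sqrt{32\delta}$ for each of four classes: deterministic contracts, randomized contracts, and menus of either kind.

We determine the worst-case regret of deterministic contracts and of randomized contracts \emph{exactly, for every $\delta$}. It grows as $\sqrt{8\delta}$ and $\sqrt{4\delta}$, respectively, and it equals $1/2$ and $1/e$ once $\delta$ passes explicit thresholds below $0.06$. We also find the \emph{sharp leading constants for menus}: as $\delta\to0$, the worst-case regret is asymptotic to $\sqrt{8\delta}$ for menus of deterministic contracts and to $\sqrt{3\delta}$ for menus of randomized contracts. Thus, to first order, menus help in the worst case only when they are combined with randomization.
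\end{abstract}

\section{Introduction}

In a \emph{hidden-action principal-agent problem}, the principal uses outcome-dependent payments to steer an agent towards a costly action that cannot be observed. An optimal contract usually leaves the agent indifferent among several actions. A tiny error about the agent's costs can therefore cause a large loss.

Bernasconi, Castiglioni, and Marchesi~\cite{BCM} measure this loss by the \emph{regret} against a principal who knows the costs, when these range over a set of $L_\infty$-diameter $\delta$. Their main theorem gives a deterministic contract with regret at most $4\sqrt{2\delta}$. It also gives, for $\delta\le1/2$, an instance in which even menus of randomized contracts have regret at least $\sqrt{2\delta}/4$. These bounds are a factor $16$ apart, they do not distinguish among classes of contracts, and the upper bound is vacuous for $\delta\ge1/32$. This leaves a basic question: \emph{How much regret is unavoidable, and how much of it can randomization and menus remove?}

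\subsection{Our Contributions}

Let $\rho_{\cX}(\delta)$ be the smallest regret achievable in a class $\cX$, in the worst case over instances with uncertainty at most $\delta$. Our results are summarized below.

\begin{center}
\begin{tabular}{lll}
\toprule
Class & $\rho_\cX(\delta)$ as $\delta\to0$ & Exact value known for\\
\midrule
Deterministic contracts $\cP$ & $\sqrt{8\delta}-2\delta+O(\delta^{3/2})$ & every $\delta$\\
Menus of deterministic contracts $\cM$ & $\sqrt{8\delta}+O(\delta)$ & \\
Randomized contracts $\cPr$ & $\sqrt{4\delta}+O(\delta)$ & every $\delta$\\
Menus of randomized contracts $\cMr$ & $(1-o(1))\sqrt{3\delta}$ & $\delta\ge(1-\ln2)/e$\\
\bottomrule
\end{tabular}
\end{center}

\subsubsection{Part One: Single Contracts}

In Section~\ref{sec:single}, we settle the two classes without menus (Theorems~\ref{thm:det} and~\ref{thm:rand}).

\begin{informal}[Informal]
The graphs of $\rho_{\cP}$ and $\rho_{\cPr}$ are the curves
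\[
\Big((1-s)\big(\sqrt{1+s^2}-1\big),\ 2s(1-s)\Big)_{0<s\le1/2}
\quad\text{and}\quad
\Big(\tfrac12e^{-s}\big(s-\ln(1+s)\big),\ se^{-s}\Big)_{0<s\le1},
\]
continued by the constants $1/2$ and $1/e$, respectively.
\end{informal}

The upper bounds combine linear contracts with a ``linearized'' optimal contract for the most profitable cost vector. The lower bounds are the harder part. The principal knows all the actions, an action designed to punish one contract remains available to every type at almost the same cost, and the benchmark moves with the costs.

\subsubsection{Part Two: Menus}

In Section~\ref{sec:menus}, we find the leading constants for menus (Theorems~\ref{thm:detmenu} and~\ref{thm:randmenu}).

\begin{informal}[Informal]
Menus of deterministic contracts improve on single deterministic contracts by at most $O(\delta)$ in the worst case. Menus of randomized contracts achieve regret $\sqrt{3\delta}$, and the constant $\sqrt3$ cannot be lowered.
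\end{informal}

Deterministic menus fail because the optimal contracts of different types may leave very different rents. A randomized menu can equalize the rents while giving, roughly, each type its own contract half of the time. To show that nothing better is possible, we rule out every finer form of screening. This relies on a $\pm1$-valued stochastic process that forgets its past in bounded time and has smooth conditional means.

For the two classes of menus, we do not obtain an exact formula valid for every $\delta$. Our lower bounds also allow the numbers of actions and outcomes to grow.

\subsection{Related Works}

\paragraph{Works on Robustness to Small Errors}
The model and the bounds that we sharpen are from~\cite{BCM}, whose notion of regret follows Babichenko et al.~\cite{BTXZ}. Sharing part of the profit to absorb incentive errors is an established idea; see Madar\'asz and Prat~\cite{MP} for screening and D\"utting et al.~\cite{DRT} for contracts. Bacchiocchi et al.~\cite{BGCMG} show that an agent who plays $\epsilon$-best responses costs the principal at most $2\sqrt\epsilon-\epsilon$, and that this is tight. Applied to the most profitable type with $\epsilon=2\delta$, their argument already gives $\rho_\cP(\delta)\le\sqrt{8\delta}-2\delta$ for small $\delta$. Their lower bound concerns a fixed benchmark and does not apply to regret. We know of no earlier improvement of the lower bound in~\cite{BCM}.

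\paragraph{Works on Max-Min Contracts}
Carroll~\cite{Carroll} proves that linear contracts are max-min optimal when the agent may have unknown actions. Peng and Tang~\cite{PT} and Kambhampati et al.~\cite{KTV} find the optimal randomized contract in that model. We borrow their logarithmic distribution of slopes in Lemma~\ref{lem:lin}. The logarithmic welfare curve of Section~\ref{sec:rand} and its scaling argument are adapted from the worst-case technology in~\cite{PT}. The values $1/2$ and $1/e$ are familiar from minimax-regret pricing~\cite{BS}; what is new here is the whole curve leading to them.

\paragraph{Works on Menus}
Menus of randomized contracts were introduced by Castiglioni et al.~\cite{CMG}. Guruganesh et al.~\cite{GSWZ} compare menus with single contracts. Both works are Bayesian.

\section{Preliminaries}

We first recall the model of~\cite{BCM}, and then define the quantity that we compute.

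\subsection{Principal-Agent Problems Under Uncertainty}

An instance consists of finite sets $A$ of actions and $\Omega$ of outcomes, rewards $r\in[0,1]^\Omega$, an outcome distribution $F_a$ for each action, and a nonempty set $\cC\subseteq[0,1]^A$ of cost vectors, which we call \emph{types}. Some action costs zero for all types. The \emph{uncertainty level} is $d(\cC):=\sup_{c,c'\in\cC}\|c-c'\|_\infty$.

A \emph{deterministic contract} is a vector $p\in\mathbb R_+^\Omega$. If type $c$ plays $a$ under $p$, then the agent gets $F_a\cdot p-c_a$ and the principal gets $F_a\cdot(r-p)$. A \emph{randomized contract} is a finitely supported distribution over deterministic ones. A \emph{menu} is a finite set of contracts. The agent selects an element of the menu, observes its realization, and then acts. The classes $\cP$, $\cPr$, and $\cM$ are all viewed as subsets of the class $\cMr$ of menus of randomized contracts.

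A \emph{response} to a menu $\Gamma$ is an element of $\Gamma$ together with an action for each realization. It is an \emph{$\eta$-best response} if the agent's expected utility is within $\eta$ of its supremum $\Ua(\Gamma,c)$. The agent plays a best response and breaks ties in favor of the principal, whose expected utility is then $\Up(\Gamma,c)$. We often use that
\begin{equation}\label{eq:close}
|\Ua(\Gamma,c)-\Ua(\Gamma,c')|\le d(\cC)\qquad\text{for all }c,c'\in\cC.
\end{equation}

\subsection{Worst-Case Regret}

Let $\OPT(c):=\max_{p\in\cP}\Up(p,c)$ and $\SW(c):=\max_a(F_a\cdot r-c_a)$, so that $0\le\OPT(c)\le\SW(c)\le1$.

\begin{definition}[Worst-case regret]
The \emph{regret} of $\Gamma$ is $\cR(\Gamma):=\sup_{c\in\cC}\{\OPT(c)-\Up(\Gamma,c)\}$. For a class $\cX$ and $\delta\in(0,1]$, we let $\rho_\cX(\delta)$ be the supremum of $\inf_{\Gamma\in\cX}\cR(\Gamma)$ over all instances with $d(\cC)\le\delta$.
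\end{definition}

The function $\rho_\cX$ is nondecreasing. Replacing $\cC$ by its bounding box preserves $d(\cC)$ and cannot decrease regret. Hence all our results also hold when uncertainty sets must be boxes. We write $x_+:=\max\{x,0\}$.

\section{Tools for Upper and Lower Bounds}\label{sec:tools}

In Section~\ref{sec:lin}, we give the lemma behind all our upper bounds. In Section~\ref{sec:signal}, we introduce the framework for all our lower bounds.

\subsection{Randomized Linearization}\label{sec:lin}

Let $\Gamma^\alpha$ be obtained from $\Gamma$ by replacing every contract $p$ with $p+\alpha(r-p)$. If a response gives utilities $(u,\pi)$ to the agent and the principal under $\Gamma$, then it gives $(u+\alpha\pi,(1-\alpha)\pi)$ under $\Gamma^\alpha$. The next lemma turns the agent's gain from this operation into a guarantee for the principal.

\begin{lemma}\label{lem:lin}
Let $\beta\in(0,1)$, let $K\ge1$ be an integer, and let $L_K:=K\big((1-\beta)^{-1/K}-1\big)$. For every $\Gamma\in\cMr$, there is $\widetilde\Gamma\in\cMr$ such that
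\[
\Up(\widetilde\Gamma,c)\ge\frac{\Ua(\Gamma^\beta,c)-\Ua(\Gamma,c)}{L_K}\qquad\text{for all }c\in\cC.
\]
If $\Gamma\in\cP$, then $\widetilde\Gamma\in\cPr$. If $K=1$, then $\widetilde\Gamma=\Gamma^\beta$.
\end{lemma}

Notice that $L_1=\beta/(1-\beta)$, that $L_K\ge\beta$, and that $L_K\to-\ln(1-\beta)$ as $K\to\infty$.

\subsection{Signal Instances}\label{sec:signal}

It is convenient to specify hard instances through the expected payments that the principal can generate.

\begin{definition}[Signal instance]
A \emph{signal instance} of level $\delta$ consists of:
\begin{itemize}
\item a possibly infinite action set $A$ and a reward function $R:A\to[0,1]$;
\item a finite index set $J$, with a \emph{signal} $t^j:A\to[0,1]$ and a \emph{target} action $g_j$ for each $j\in J$;
\item a set of types $c:A\to[0,1]$ of $L_\infty$-diameter at most $\delta$, with a common zero-cost action.
\end{itemize}
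Each type $c$ has an \emph{own index} $i$ such that $g_i$ maximizes $t^i-c$. Its \emph{benchmark} is $v(c):=R(g_i)-t^i(g_i)$. A \emph{signal contract} is a payment function
\[
P=p_0+\alpha R+\sum_{j\in J}\lambda_jt^j,\qquad p_0\ge0,\quad p_0+\alpha\ge0,\quad\lambda_j\ge0.
\]
Under $P$, action $a$ gives $P(a)-c(a)$ to the agent and $R(a)-P(a)$ to the principal.
\end{definition}

Signals can be implemented as rare outcomes. This gives the following reduction, which also lets us break ties \emph{against} the principal.

\begin{lemma}\label{lem:reduction}
Let $\eta\in[0,1/2]$ and $\rho\le1$, and consider a signal instance of level $\delta$. Suppose that, for every $\Gamma$ of class $\cX$ made of signal contracts, some type $c$ has an $\eta$-best response giving the principal at most $v(c)-\rho$. Then $\rho_\cX(\delta)\ge\rho-2\sqrt\eta$.
\end{lemma}

\section{The Exact Worst-Case Regret of Single Contracts}\label{sec:single}

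We treat deterministic contracts in Section~\ref{sec:det} and randomized ones in Section~\ref{sec:rand}. Both lower bounds use the following family of instances.

\begin{definition}[Decoy instance]\label{def:decoy}
Let $h$ be concave and nondecreasing, with $h(n)=n$ for $n\le0$ and $h(1)\ge\delta$. Let $|J|\ge2$ and $v_j\in[\delta,1]$ for $j\in J$. For $(R,t)\in[0,1]^2$, put
\[
w(R,t):=\min\{h(R),\ \delta+h(R-t)\}.
\]
The \emph{decoy instance} has three kinds of actions:
\begin{itemize}
\item a null action $a_0$, with reward, signals, and base cost all zero;
\item targets $g_j$, with reward $1$, signal $t^j=1-v_j$, all other signals zero, and base cost $1-v_j$;
\item decoys $(i,R,t)\in J\times[0,1]^2$, with reward $R$, signals $t^i=0$ and $t^j=t$ for $j\ne i$, and base cost $R-w(R,t)$.
\end{itemize}
A type is a pair $(i,S)$ with $i\in J$ and $S\subseteq[0,1]^2$. It pays the base cost for $a_0$, for $g_i$, and for the decoys in $\{i\}\times S$. It pays the base cost plus $\delta$ for every other action.
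\end{definition}

The base cost of a decoy lies in $[(t-\delta)_+,1-\delta]$. Therefore, under the payment $t^i$, type $(i,S)$ gets zero from $g_i$ and at most zero from any action. So this is a signal instance of level $\delta$, and type $(i,S)$ has benchmark $v_i$.

\subsection{Deterministic Contracts}\label{sec:det}

\begin{theorem}\label{thm:det}
For every $s\in(0,1/2]$,
\[
\rho_\cP(\delta)=2s(1-s)\qquad\text{at}\qquad\delta=(1-s)\big(\sqrt{1+s^2}-1\big).
\]
These values of $\delta$ cover $(0,(\sqrt5-2)/4]$, and $\rho_\cP(\delta)=1/2$ for all larger $\delta$. In particular, $\rho_\cP(\delta)=\sqrt{8\delta}-2\delta+O(\delta^{3/2})$.
\end{theorem}

With $s$ and $\delta$ as in the theorem, let
\begin{equation}\label{eq:param}
k:=1-s,\qquad V:=1-s^2+\delta,\qquad y:=k^2+\delta,\qquad\rho:=2ks=V-y.
\end{equation}
The upper bound comes from a simple rule. If some type has $\OPT(c)>V$, then the principal offers the linear contract $sr$. Otherwise, the principal linearizes an optimal contract of a (nearly) most profitable type, with weight $\sqrt{2\delta/V}$.

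For the lower bound, we use the decoy instance with
\begin{equation}\label{eq:hdet}
h(n):=n\ \text{ for }n\le k,\qquad h(n):=2k-k^2/n\ \text{ for }n\ge k.
\end{equation}
The next lemma finds a harmful decoy for every contract. In its statement, $z$ stands for $1-\alpha$ and $\lambda$ for the total weight on signals.

\begin{lemma}\label{lem:core}
Let $h$ be as in~\eqref{eq:hdet}, $z>y$, and $\lambda\ge0$. Put $\pi(R,t):=zR-\lambda t$, $U:=w-\pi$, and $U_v:=v-\pi(1,1-v)$. There is $b\in[0,1]^2$ such that:
\begin{enumerate}
\item[(a)] $U(b)+\delta\ge U(a)$ for all $a\in[0,1]^2$, and $U(b)+\delta\ge U_v$ for all $v\in[V-\delta,V]$;
\item[(b)] $\pi(b)\le y$;
\item[(c)] $\pi(b)+\rho\le U(b)+z$.
\end{enumerate}
\end{lemma}

Intuitively, (a) says that $b$ beats every action carrying the surcharge $\delta$. Conditions (b) and (c) let us give the agent a target that raises the benchmark to $\pi(b)+\rho$ without being preferred to $b$.

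\subsection{Randomized Contracts}\label{sec:rand}

\begin{theorem}\label{thm:rand}
For every $s\in(0,1]$,
\[
\rho_{\cPr}(\delta)=se^{-s}\qquad\text{at}\qquad\delta=\tfrac12e^{-s}\big(s-\ln(1+s)\big).
\]
These values of $\delta$ cover $(0,(1-\ln2)/(2e)]$, and $\rho_{\cPr}(\delta)=1/e$ for all larger $\delta$. In particular, $\rho_{\cPr}(\delta)=2\sqrt\delta+O(\delta)$.
\end{theorem}

When some type is very profitable, the upper bound mixes a random linear contract with a random linearization of that type's optimal contract. The lower bound uses a decoy instance with logarithmic $h$. With the uncertainty level doubled, the same construction also defeats menus.

\begin{proposition}\label{prop:allrange}
For every $\delta\in(0,1]$, it holds that $\rho_{\cPr}(\delta/2)\le\rho_{\cMr}(\delta)\le\rho_{\cPr}(\delta)$. In particular, $\rho_{\cMr}(\delta)=1/e$ for $\delta\ge(1-\ln2)/e$.
\end{proposition}

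\section{The Worst-Case Regret of Menus}\label{sec:menus}

We now turn to menus. Our lower bounds use instances in which the optimal contracts of the types leave one of two well-separated rents.

\begin{definition}[Block instance]\label{def:block}
Let $T\in(0,1/10]$ and $\theta:=\sqrt\delta\le T/4$. Each index $j\in J$, called a \emph{block}, has a \emph{sign} $\ell_j\in\{\pm1\}$ and a \emph{rent} $u_j:=(1+\ell_j)T/4$. The actions are:
\begin{itemize}
\item a null action $a_0$, with reward $1-2T$, cost zero, and signals $t^j=u_j$ for all $j$;
\item actions $(j,z)\in J\times[0,4]$, with reward $1-\theta z$, signal $t^j=T$, all other signals zero, and cost $T-u_j-\delta I_{c,j}(z)$ for type $c$.
\end{itemize}
The functions $I_{c,j}:[0,4]\to[-1,1]$ are nondecreasing and upper semicontinuous, and $|I_{c,j}-I_{c',j}|\le1$ for all types $c,c'$. Each type $c$ has an own block $i$, on which $I_{c,i}\equiv0$. The targets are $g_j:=(j,0)$.
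\end{definition}

Under $t^i$, a type with own block $i$ gets $u_i$ from $g_i$ and at most $u_i$ from any action. So this is a signal instance of level $\delta$, and every benchmark equals $1-T$. The null action prevents the principal from profiting by scaling down the signals, as the next lemma shows.

\begin{lemma}\label{lem:block}
In a block instance, let type $c$ play a best action under a signal contract with slope $\alpha$. Let $\cU$ be the agent's utility and $1-T-\cL$ the principal's. If the action is $a_0$, then $\cL=T+\cU\ge T$. If it is $(j,z)$, then
\[
\cL\ge(1-5T)\alpha_++\theta z-2\delta\qquad\text{and}\qquad\cU=\cL+u_j-\theta z+\delta I_{c,j}(z).
\]
\end{lemma}

\subsection{Menus of Deterministic Contracts}

By~\eqref{eq:close}, all types get almost the same utility from a menu. If the menu is deterministic and has small regret, then they must all end up at the same rent. Some of them are therefore served outside their own block.

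\begin{theorem}\label{thm:detmenu}
As $\delta\to0$, it holds that $\rho_\cM(\delta)=\sqrt{8\delta}+O(\delta)$.
\end{theorem}

\subsection{Menus of Randomized Contracts}

\begin{theorem}\label{thm:randmenu}
It holds that $\rho_{\cMr}(\delta)\le\sqrt{3\delta}$ for every $\delta$, and $\rho_{\cMr}(\delta)/\sqrt{3\delta}\to1$ as $\delta\to0$.
\end{theorem}

For the upper bound, we mix each type's optimal contract with that of a partner, so that all the mixtures leave the same rent. This reduces the incentive error to be absorbed by linearization from $2\delta$ to $3\delta/2$.

The lower bound must also exclude menus that screen types through the slopes they prefer. We do so by a maximum principle: if every type had small regret, then each type would be imitated by a random other type with a larger potential. The imitating type is generated by the following family of functions.

\begin{lemma}\label{lem:process}
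There are $C^1$ functions $\mu_a:[0,\infty)\to[0,1]$, depending continuously on $a\ge0$, such that:
\begin{enumerate}
\item[(i)] $\mu_a(0)=1$, and $\mu_a(x)=0$ for $x\ge\sqrt3$;
\item[(ii)] $\mu_a'$ is $2$-Lipschitz;
\item[(iii)] for all $a,\Delta\ge0$, there is a random pair $(\chi,a')\in\{\pm1\}\times[0,\infty)$ with $\mu_a(x+\Delta)=\E[\chi\,\mu_{a'}(x)]$ for all $x\ge0$.
\end{enumerate}
\end{lemma}

Intuitively, $\mu_a(x)$ is the conditional mean, $x$ time units ahead, of a random sign that has been $+1$ for time $a$. Our construction meets (i) and (ii) with little room to spare, so we verify it by an explicit calculation.

Combining the four theorems gives the relative power of the classes.

\begin{corollary}
As $\delta\to0$, it holds that $\rho_\cP/\rho_\cM\to1$, $\rho_\cP/\rho_{\cPr}\to\sqrt2$, and $\rho_\cP/\rho_{\cMr}\to\sqrt{8/3}$.
\end{corollary}

\appendix
\section*{Appendix}

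Appendices~\ref{app:tools}, \ref{app:single}, and~\ref{app:menus} contain the proofs for Sections~\ref{sec:tools}, \ref{sec:single}, and~\ref{sec:menus}, respectively.

\section{Proofs Omitted From Section~\ref{sec:tools}}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $\alpha_l:=1-(1-\beta)^{l/K}$ for $0\le l\le K$. The menu $\widetilde\Gamma$ has one element for each tuple $(\gamma^1,\dots,\gamma^K)\in\Gamma^K$. This element draws $l$ uniformly from $\{1,\dots,K\}$, draws $p\sim\gamma^l$, and offers $p+\alpha_l(r-p)$.

A best response to $\widetilde\Gamma$ is, in each coordinate $l$, a best response to $\Gamma^{\alpha_l}$. Let $(u,\pi)$ be the utilities of this $l$-th response under $\Gamma$, and let $W_l:=\Ua(\Gamma^{\alpha_l},c)$. Then $W_l=u+\alpha_l\pi$ and $W_{l-1}\ge u+\alpha_{l-1}\pi$. So, in coordinate $l$, the principal gets
\[
(1-\alpha_l)\pi\ge\frac{1-\alpha_l}{\alpha_l-\alpha_{l-1}}(W_l-W_{l-1})=\frac{K}{L_K}(W_l-W_{l-1}).
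\]
Averaging over $l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Fix $\epsilon\in(0,1/50]$, let $N:=|J|$, and let $\|\cdot\|$ be the supremum norm on $A$.

\paragraph{Construction}
Partition $A$ into finitely many cells, with each target in a cell by itself. We require that each of the $N+2$ functions $f\in\{R,1-R\}\cup\{t^j:j\in J\}$ vary by at most $\epsilon\|f\|/(N+2)$ on every cell. Let $\hat R,\hat t^j,\hat c$ be the infima of $R,t^j,c$ over a cell, and let $\tau:=\frac\epsilon N\sum_j\hat t^j\le\epsilon$.

We build an ordinary instance whose actions are the cells and whose types are the vectors $\hat c$. It has uncertainty level at most $\delta$ and a common zero-cost action. The outcomes are:
\begin{itemize}
\item a success, with reward $1$ and probability $(1-\tau)\hat R$;
\item a failure, with reward $0$ and probability $(1-\tau)(1-\hat R)$;
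\item for each $j\in J$, an outcome with reward $0$ and probability $\epsilon\hat t^j/N$.
\end{itemize}
Let $i$ be the own index of $c$. Paying $N/\epsilon$ on outcome $i$ generates the expected payments $\hat t^i$. On every cell, $\hat t^i-\hat c\le\sup_A(t^i-c)$, with equality on $\{g_i\}$. Hence $\OPT(\hat c)\ge v(c)-\epsilon$.

\paragraph{Translating Contracts}
To a contract $p$, associate the signal contract
\[
P:=p_{\mathrm{fail}}(1-R)+p_{\mathrm{succ}}R+\frac\epsilon N\sum_jp_jt^j.
\]
Every summand is nonnegative, so it has norm at most $\|P\|$. It follows that the expected payment of $p$ on a cell differs by at most $3\epsilon\|P\|$ from the value of $P$ at any action of the cell. Since costs are at most $1$, the principal gets at most $2-(1-3\epsilon)\|P\|$ under $p$.

Take $\Gamma\in\cX$. As $\rho\le1$, we may assume $\cR(\Gamma)\le1$. We may also delete the elements that no type selects. Each remaining element gives the principal at least $-1$ against some type, so it satisfies $\E\|P\|\le3/(1-3\epsilon)\le4$.

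Let $\Gamma'$ be the corresponding menu of signal contracts. Translate the response of $\hat c$ by choosing, in each cell, an action whose cost is within $\epsilon$ of the infimum. Expected payments change by at most $12\epsilon$ under every response. So we obtain a $25\epsilon$-best response of $c$ to $\Gamma'$. Its utilities $(u,\pi)$ satisfy $\pi\ge v(c)-\cR(\Gamma)-13\epsilon$.

\paragraph{Linearization}
Let $\alpha:=\sqrt{\eta+25\epsilon}$. The menu $(\Gamma')^\alpha$, obtained by replacing each $P$ with $P+\alpha(R-P)$, is of class $\cX$ and is made of signal contracts. Consider any $\eta$-best response of $c$ to it, with utilities $(u',\pi')$ under $\Gamma'$. Then $u'+\alpha\pi'\ge u+\alpha\pi-\eta$ and $u'\le u+25\epsilon$. Hence $\pi'\ge\pi-\alpha$, and the principal gets $(1-\alpha)\pi'\ge\pi-2\alpha$.

The hypothesis now gives $\rho\le\cR(\Gamma)+13\epsilon+2\sqrt{\eta+25\epsilon}$. Letting $\epsilon\to0$ concludes the proof.
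\end{proof}

\section{Proofs Omitted From Section~\ref{sec:single}}\label{app:single}

We first record some facts that are used throughout this appendix.

\paragraph{Facts for Upper Bounds}
Consider an instance with $d(\cC)\le\delta$, and let $V^\star:=\sup_c\OPT(c)$. Let $p$ be optimal for a type $c^\star$. Every type can copy the action of $c^\star$, so by~\eqref{eq:close},
\begin{equation}\label{eq:gain1}
\Ua(p^\beta,c)-\Ua(p,c)\ge\beta\,\OPT(c^\star)-2\delta.
\end{equation}
Under the linear contract $\beta r$, the agent can play a welfare-maximizing action. Thus
\begin{equation}\label{eq:gain0}
\Ua(\beta r,c)-\Ua(0,c)\ge\SW(c)-1+\beta.
\end{equation}
We use~\eqref{eq:gain1} with $\OPT(c^\star)$ arbitrarily close to $V^\star$. Since $\rho_\cX$ is defined through an infimum, we omit the resulting vanishing errors, as well as those arising from $K\to\infty$ in Lemma~\ref{lem:lin}.

\paragraph{Facts for Lower Bounds}
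Given a signal contract in a decoy instance, let $z:=1-\alpha$, $\lambda:=\sum_j\lambda_j$, $\pi(R,t):=zR-\lambda t$, and $U:=w-\pi$. Net of $p_0$ and before any surcharge, the agent gets
\begin{equation}\label{eq:utils}
0\ \text{ from }a_0,\qquad v_j-z+\lambda_j(1-v_j)\ \text{ from }g_j,\qquad U(R,t)-\lambda_it\ \text{ from }(i,R,t).
\end{equation}
The principal gets at most $0$ from $a_0$, and at most $\pi(R,t)+\lambda_it$ from $(i,R,t)$. Moreover, some decoy $(i,0,1)$ is paid at least $\lambda/2$. Hence
\begin{equation}\label{eq:biglambda}
\text{every $\eta$-best action gives the principal at most }2+\eta-\lambda/2.
\end{equation}

\subsection{Deterministic Contracts}

We use the notation~\eqref{eq:param}, and we let $\kappa:=1-V$. The definition of $\delta$ gives $\delta(2k+\delta)=k^2s^2$ and $\frac49ks^2\le\delta\le s^2/2$. Direct expansion then gives
\begin{equation}\label{eq:ids}
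V+y=2k+2\delta,\qquad yV=k^2,\qquad y\kappa=\delta,\qquad2\delta=(\sqrt V-\sqrt y)^2=(k-y)^2/y.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
The function $h$ is $1$-Lipschitz, and $h(n)\ge2k-k^2/n$ for $n>0$. For $\tau\in(0,1]$ and all $n$, we also have
\begin{align}
h(n)&\le2k(1-\tau)+\tau^2n,\label{eq:tangent}\\
h(n)-h(\tau^2n)&\le2k(1-\tau),\label{eq:scale}\\
2k(1-\tau)-y(\tau^{-2}-1)&\le\delta.\label{eq:twostep}
\end{align}
Inequality~\eqref{eq:tangent} is the tangent at $n=k/\tau$. It implies~\eqref{eq:scale} when $\tau^2n\le k$. When $\tau^2n>k$, the left side of~\eqref{eq:scale} is $k^2(\tau^{-2}-1)/n\le k(1-\tau^2)\le2k(1-\tau)$. For~\eqref{eq:twostep}, let $x:=1-\tau$ and use $\tau^{-2}\ge1+2x+3x^2$. The left side is then at most $2(k-y)x-3yx^2\le(k-y)^2/(3y)=2\delta/3$.

\paragraph{Case $\lambda\ge y$}
Let $b$ maximize $U$ subject to $\pi(b)\le y$, so that (b) holds. Given $a\in[0,1]^2$, let $\sigma:=1$ if $\pi(a)\le y$, and $\sigma:=y/\pi(a)$ otherwise. In both cases,
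\[
\pi(\sigma a)\le y\qquad\text{and}\qquad\pi(a)-\pi(\sigma a)=y/\sigma-y.
\]
By~\eqref{eq:scale} and~\eqref{eq:twostep} with $\tau=\sqrt\sigma$, we get $U(a)-U(\sigma a)\le\delta$.

Now take $a=(1,1-v)$. We have $h(\sigma)\ge2k+\delta-y/\sigma$ and $h(\sigma v)\ge2k-y/\sigma-(V-v)$. Since $2k+\delta=V+y-\delta$, this gives $w(\sigma a)\ge v-\delta+y-y/\sigma$, that is, $U(\sigma a)\ge U_v-\delta$. This proves (a). Finally, $U(b)+z\ge U_V-\delta+z=V+\lambda\kappa-\delta\ge V=y+\rho$, which gives (c).

\medskip
In the remaining cases $\lambda<y<1$. Thus $\lambda\kappa<\delta$, and $U_v\le U_V=V-z+\lambda\kappa$ for all $v\le V$.

\paragraph{Case $\lambda<y$ and $z\ge1$}
Here $U(R,t)\le\lambda t-(t-\delta)_+\le\delta$ and $U_V\le0$. So $b=(0,0)$ works.

\paragraph{Case $\lambda<y$ and $z<1$}
Write $z=\tau^2$ and $\alpha=1-z$, and notice that $\tau>k$. Average the two terms defining $w$ with weights $1-\lambda/z$ and $\lambda/z$, and apply~\eqref{eq:tangent}. This gives
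\[
U(a)\le M:=2k(1-\tau)+\lambda\delta/z\qquad\text{for all }a.
\]
Let $\zeta:=(\tau-k)^2-\delta$. Then $U_V=2k(1-\tau)-\zeta+\lambda\kappa$. Since $\delta/z\le\kappa$, we get $M-U_V\le\zeta$.

\medskip\noindent
\emph{Suppose first that $M\le U_V$.} Let $z':=z-2\lambda\kappa$. Put $R:=1$ if $z'\le k^2$ and $R:=k^2/z'$ otherwise, and take $b:=(R,\kappa R^2)$. As $R^2\ge2R-1$,
\[
\pi(b)\le z'R+\lambda\kappa\le k^2+\lambda\kappa\le y.
\]
Next, $\frac{k^2}{R-\kappa R^2}-\frac{k^2}R=\frac{k^2\kappa}{1-\kappa R}\le y\kappa=\delta$, so $w(b)\ge2k-k^2/R$. For either choice of $R$, we have $k^2/R+z'R=k^2+z'$. Hence
\[
U(b)\ge2k-k^2-z'-\lambda\kappa=U_V-\delta.
\]
This proves (a) and (b). Also $U(b)+z\ge V-\delta+\lambda\kappa=k^2+\lambda\kappa+\rho$, which gives (c).

\medskip\noindent
\emph{Suppose now that $M>U_V$.} Then $\zeta>0$, so $\tau>k+\sqrt\delta$. From $s\sqrt k\le\frac32\sqrt\delta$, we get $\sqrt k-k=s\sqrt k/(1+\sqrt k)\le\sqrt\delta$. Therefore $z\ge k$ and $\alpha\le s$. Let
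\[
u:=2k(1-\tau)-\delta=\alpha-s^2+\zeta,\qquad R:=u_+/\alpha+\lambda\delta/z,\qquad b:=(R,\delta).
\]
We claim that $R\le k$. If $u\le0$, then $R\le\delta\le k$. If $u>0$, then
\[
\alpha(k-R)=\delta-k(1-\tau)^2-\alpha\lambda\delta/z\ge\delta\,(1-0.64-1/3)>0.
\]
Here we used $\sqrt k(1-\tau)\le\sqrt k(s-\sqrt\delta)\le(\frac32-\sqrt k)\sqrt\delta\le0.8\sqrt\delta$, and $\alpha\lambda/z\le sy/k=sk/V\le s/(1+s)\le1/3$.

It follows that $w(b)=R$. Hence $U(b)=u_++\lambda\delta/z\ge M-\delta$, which is (a). Moreover $\pi(b)=zu_+/\alpha$, which is at most $y$ by~\eqref{eq:twostep}.

It remains to prove (c). If $u\le0$, it follows from $\rho\le1/2\le z$. If $u>0$, it suffices to show $zu/\alpha+\rho\le u+z$. After substituting $u=\alpha-s^2+\zeta$, this reads
\[
\zeta(2z-1)\le(z-k)^2.
\]
Let $q:=\tau-k\le1/2$. Then $z-k=q(\tau+k)-\sqrt\delta\sqrt{2k+\delta}$. The inequality $(a_1b_1-a_2b_2)^2\ge(a_1^2-a_2^2)(b_1^2-b_2^2)$ yields
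\[
(z-k)^2\ge\zeta\big((\tau+k)^2-2k-\delta\big)=\zeta\big((2z-1)+(1-\rho-q^2-\delta)\big)\ge\zeta(2z-1),
\]
since $\rho\le1/2$, $q^2\le1/4$, and $\delta\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The map $s\mapsto\delta$ is increasing on $(0,1/2]$, because its derivative is at least $s(1-s)/\sqrt{1+s^2}-s^2/2>0$. By~\eqref{eq:ids}, $\rho=\sqrt{8\delta V}-2\delta$. This gives the stated expansion, since $V=1-O(\delta)$.

\paragraph{Upper Bound}
If $V^\star\le V$, use Lemma~\ref{lem:lin} and~\eqref{eq:gain1} with $K=1$ and $\beta=\sqrt{2\delta/V}$. The regret is at most
\[
\beta V^\star+2\delta/\beta-2\delta\le\sqrt{8\delta V}-2\delta=\rho.
\]
If $V^\star>V$, then every type has $\SW(c)\ge V-\delta=1-s^2$. By Lemma~\ref{lem:lin} and~\eqref{eq:gain0}, the regret of $sr$ against $c$ is at most
\[
\SW(c)-\frac{1-s}s\big(\SW(c)-1+s\big)=s+\big(1-\SW(c)\big)\frac{1-2s}s\le2s(1-s).
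\]
For $s=1/2$, this bound equals $1/2$ in every instance, whatever its uncertainty level.

\paragraph{Lower Bound}
Let $N\ge20$. Consider the decoy instance with $h$ as in~\eqref{eq:hdet}, in which each of the values $V-l\delta/N$, for $0\le l\le N$, is assigned to $N$ indices. We show that, for every signal contract, some type $c$ has a $(10/N)$-best action giving the principal at most $v(c)-\rho+6/N$.

If $z\le y$, every action gives the principal at most $y$. If $\lambda>5$, every $(10/N)$-best action does so, by~\eqref{eq:biglambda}. In both cases, any type with benchmark $V$ works.

Otherwise, take $b$ from Lemma~\ref{lem:core}, and let $v:=\max\{V-\delta,\pi(b)+\rho\}\le V$. We have $v-z\le U(b)$, by (c) and by $U(b)\ge U_V-\delta\ge V-\delta-z$. Choose an index $i$ with $v-1/N\le v_i\le v$ and $\lambda_i\le5/N$, and consider the type $(i,\{b\})$. By~\eqref{eq:utils} and (a), net of $p_0$, this type gets:
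\begin{itemize}
\item at least $U(b)-5/N$ from the decoy $(i,b)$;
\item at most $U(b)+5/N$ from $g_i$;
\item at most $U(b)$ from every action carrying the surcharge.
\end{itemize}
Hence $(i,b)$ or $a_0$ is a $(10/N)$-best action. The former gives the principal at most $\pi(b)+5/N\le v_i-\rho+6/N$, and the latter at most $0\le v_i-\rho$.

Lemma~\ref{lem:reduction} with $N\to\infty$ gives $\rho_\cP(\delta)\ge\rho$. For $\delta>(\sqrt5-2)/4$, the lower bound $1/2$ follows by monotonicity.
\end{proof}

\subsection{Randomized Contracts}

In this subsection, $s$ and $\delta$ are as in Theorem~\ref{thm:rand}. We put $y:=e^{-s}$ and $V:=(1+s)y$, so that $V-y=se^{-s}$ and $2\delta=-y\ln V$. The lower bounds use
\[
h(n):=n\ \text{ for }n\le y,\qquad h(n):=y+y\ln(n/y)\ \text{ for }n\ge y.
\]
Then $h(1)=V$ and $h(V)=V-2\delta$. Since $nh'(n)\le y$ for all $n$, we have
\begin{equation}\label{eq:logscale}
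w(a)-w(\sigma a)\le y\ln(1/\sigma)\qquad\text{for all }a\in[0,1]^2\text{ and }\sigma\in(0,1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
The map $s\mapsto\delta$ is increasing on $(0,1]$, because $\ln(1+s)>s^2/(1+s)$ there. The expansion follows from $\delta=s^2/4+O(s^3)$.

\paragraph{Upper Bound}
We apply Lemma~\ref{lem:lin} twice, with $K\to\infty$. Using~\eqref{eq:gain1} with $\beta=s/(1+s)$, we get a randomized contract $\gamma_1$. Using~\eqref{eq:gain0} with $\beta=1-y$, we get a randomized contract $\gamma_0$. They satisfy
\[
\Up(\gamma_1,c)\ge y+\frac{s\,(V^\star-V)}{(1+s)\ln(1+s)},\qquad\Up(\gamma_0,c)\ge\frac{\SW(c)-y}{s}.
\]
If $V^\star\le V$, then $\gamma_1$ has regret at most $V-y$, because $s\le(1+s)\ln(1+s)$. If $V^\star>V$, the principal plays $\gamma_0$ with probability $s$ and $\gamma_1$ otherwise. This earns at least $\SW(c)-y+(1-s)y\ge\OPT(c)-sy$. For $s=1$, the contract $\gamma_0$ alone has regret at most $1/e$, whatever the uncertainty level.

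\paragraph{Lower Bound}
Consider the decoy instance with $N$ indices, all of value $V$, and the types $(i,[0,1]^2)$. Best actions exist by compactness. Fix a signal contract.

If a decoy is a best action, then it gives the principal at most $y$. Indeed, let $\pi'$ be the principal's utility from it, before paying $p_0$. Scaling its coordinates $(R,t)$ by $\sigma<1$ leaves the surcharge unchanged. By~\eqref{eq:logscale}, this raises the agent's utility by at least $(1-\sigma)\pi'-y\ln(1/\sigma)$. That quantity cannot be positive, so letting $\sigma\to1$ gives $\pi'\le y$.

Next, we compare targets with decoys, using~\eqref{eq:utils}. Since $w(1,1-V)=V-\delta$, type $i$ weakly prefers $(i,1,1-V)$ to every $g_j$ with $j\ne i$. Since $w(1,\delta)=V$, it weakly prefers $(i,1,\delta)$ to $g_i$ unless $\lambda_i>\delta(\lambda-\lambda_i)$. The latter inequality holds for at most $1+1/\delta$ indices.

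So all the other types have a best action giving the principal at most $y$. Averaging over the types and over any randomized contract, some type has a best response giving the principal at most $y+(1+1/\delta)/N$. Lemma~\ref{lem:reduction} with $N\to\infty$ gives $\rho_{\cPr}(\delta)\ge V-y$. Monotonicity covers the larger values of $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:allrange}]
The upper bound holds because $\cPr\subseteq\cMr$. For the lower bound, it suffices to show $\rho_{\cMr}(2\delta)\ge V-y$ with the parameters above. We use the same construction, with $2\delta$ in place of $\delta$ in Definition~\ref{def:decoy}. Inequality~\eqref{eq:logscale} still holds, and now $w(1,1-V)=V$.

Given a menu, take a type with the largest utility, and fix one of its best responses. We may assume that this response gives the principal nonnegative utility. Then $\E\lambda\le4$ by~\eqref{eq:biglambda}, so some index $i'$ has $\E\lambda_{i'}\le4/N$.

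Under each realized contract, write the payment for the chosen action as $p_0+\alpha R+\lambda t$, with $a:=(R,t)\in[0,1]^2$. As $w$ is nonincreasing in $t$, the reward of this action minus its cost is at most $w(a)$. So the agent gets at most $p_0+U(a)$, and the principal gets at most $\pi(a)$.

Type $i'$ can select the same element of the menu and play $(i',\sigma a)$. By~\eqref{eq:logscale}, its utility then exceeds that of our type by at least $(1-\sigma)\E\pi(a)-y\ln(1/\sigma)-4/N$. This cannot be positive. Apply Lemma~\ref{lem:reduction}, let $N\to\infty$, and then let $\sigma\to1$.
\end{proof}

\section{Proofs Omitted From Section~\ref{sec:menus}}\label{app:menus}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
The two identities hold because the utilities add up to reward minus cost. Also $\cU\ge0$. Suppose that the agent plays $(j,z)$. Comparing it with $a_0$ gives
\[
(1-\lambda_j)(T-u_j)\le\alpha(2T-\theta z)+\delta\le2T\alpha_++\delta.
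\]
Since $u_j\le T/2$, we get $(1-\lambda_j)T\le4T\alpha_++2\delta$. Moreover $p_0+\alpha(1-\theta z)\ge(1-T)\alpha_+$. Substituting both bounds in
\[
\cL=\theta z+p_0+\alpha(1-\theta z)-(1-\lambda_j)T
\]
proves the inequality.
\end{proof}

In a block instance, put $x:=\alpha/\theta$. The agent's utility from $(j,z)$ has the form
\begin{equation}\label{eq:blockutil}
B_j(P)+\delta\big(I_{c,j}(z)-xz\big),
\end{equation}
where $B_j(P)$ depends on neither $c$ nor $z$.

\begin{proof}[Proof of Theorem~\ref{thm:detmenu}]
The upper bound follows from Theorem~\ref{thm:det}. For the lower bound, let $\delta$ be small and $T:=8\theta$. Take two blocks with opposite signs. A type is specified by its own block and a number $\zeta\in[0,3]$. On the other block, it has
\[
I(z):=\min\{z,1\}-\mathbf 1[z<\zeta].
\]
All these functions, and the zero function, lie between $\min\{z,1\}-1$ and $\min\{z,1\}$. So this is a block instance.

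Fix a menu of deterministic signal contracts. For each type, fix a best response. If it lies in a block, choose the largest optimal $z$ in that block. We may assume that $\cL\le3\theta$ for all types, since otherwise the required bound already holds. By Lemma~\ref{lem:block}, no type plays $a_0$, and a type playing in block $j$ has
\[
(1-5T)\alpha_+-3\delta\le\cU-u_j\le3\theta+\delta.
\]
The two rents differ by $4\theta$. So~\eqref{eq:close} forces all types to play in the same block $j$.

Let $X$ be the infimum of $\cU-u_j$ over the types. By~\eqref{eq:close} and Lemma~\ref{lem:block}, every type satisfies
\[
x\le\bar x:=\frac{X+4\delta}{(1-5T)\theta}\qquad\text{and}\qquad\cL\ge X+\theta z-\delta,
\]
and $\bar x\ge0$. Consider the type whose own block is not $j$ and whose parameter is $\zeta:=(\sqrt8-\bar x)_+$. We claim that, for $0\le z<\zeta$,
\[
1+\min\{\zeta,1\}-\min\{z,1\}\ge\bar x(\zeta-z).
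\]
By piecewise linearity, it is enough to check $z=0$ and, when $\zeta>1$, also $z=1$. These cases follow from $\bar x\zeta\le2$ and from $\max\{(\bar x-1)\zeta,\ \bar x(\zeta-1)\}\le(\sqrt8-1)^2/4<1$.

By the claim and~\eqref{eq:blockutil}, this type plays some $z\ge\zeta$. Hence
\[
\cL\ge(1-5T)\theta(\bar x+\zeta)-5\delta\ge(1-40\theta)\sqrt{8\delta}-5\delta.
\]
Lemma~\ref{lem:reduction} with $\eta=0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
Let $B:=1.18$. With $\xi:=1.8-0.8x$, define
\[
m(x):=\begin{cases}
1-0.59x^2+0.06x^4&0\le x\le1,\\
0.17\xi^2+0.305\xi^3+0.055\xi^4-0.06\xi^5&1\le x\le2.25,\\
0&x\ge2.25.
\end{cases}
\]
All the displayed decimals in this definition are exact. The function $m$ is $C^1$, with $m(1)=0.47$ and $m'(1)=-0.94$. Second derivatives are taken from the right. On $[1,2.25)$,
\[
m''=0.64\,(0.34+1.83\xi+0.66\xi^2-1.2\xi^3)\ge0.64\,(0.34+0.63\xi)>0.
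\]
It follows that $m$ decreases from $1$ to $0$. So $\varphi:=-m'$ is a probability density.

\paragraph{Part I: The Process}
Consider a renewal process whose gaps have density $\varphi$. A sign $Y$ starts at $Y_0=1$ and flips with probability $1/2$ at each renewal. Let $A_t$ be the time since the last flip, or since time $0$ if there was none. The process starts afresh at each flip, so $(Y_t,A_t)$ is a time-homogeneous Markov process, symmetric under a change of sign.

Define the measure $\nu:=\sum_{n\ge0}2^{-n}\varphi^{*n}$, where $\varphi^{*0}$ is the unit mass at $0$. The probability of no flip up to time $a$ is $(\nu*m)(a)>0$, and it is nonincreasing in $a$. After any renewal, the sign is uniform. Therefore
\[
m_a(x):=\E[Y_{a+x}\mid A_a=a]=\frac{1}{(\nu*m)(a)}\int_{[0,a]}m(a+x-t)\,\nu(dt).
\]
So $m_a$ takes values in $[0,1]$, equals $1$ at $0$, vanishes on $[2.25,\infty)$, and has a Lipschitz derivative. It also depends continuously on $a$.

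Let $(\chi,a')$ be distributed as $(Y_{a+\Delta},A_{a+\Delta})$ given $A_a=a$. The Markov property gives $m_a(x+\Delta)=\E[\chi\,m_{a'}(x)]$. Since $a'\le a+\Delta$, the functions $m_{a'}''$ are uniformly bounded. Differentiating twice at $x=0$ yields
\[
m_a''(\Delta)=\E\left[\chi\,\frac{(\nu*m'')(a')}{(\nu*m)(a')}\right].
\]
In Part II, we prove that
\begin{equation}\label{eq:renewal}
|\nu*m''|\le B\,(\nu*m).
\end{equation}
Thus $m_a'$ is $B$-Lipschitz. Since $B\cdot2.25^2/3=1.99125<2$, the functions $\mu_a(x):=m_a(2.25\,x/\sqrt3)$ satisfy (i)--(iii).

\paragraph{Part II: Proof of~\eqref{eq:renewal}}
On $[0,1)$, we have $Bm+m''=0.0238x^2+0.0708x^4\ge0$. On $[1,\infty)$, both terms are nonnegative. Hence $\nu*(Bm+m'')\ge0$.

For the other direction, let $G(x):=2.36-0.76x^2$ on $[0,1)$ and $G:=0$ elsewhere. It suffices to show that
\begin{equation}\label{eq:sub}
m''+G\le H:=Bm+\tfrac12\,\varphi*G.
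\end{equation}
Indeed, \eqref{eq:sub} gives $\nu*(Bm-m'')\ge\nu*(G-\frac12\varphi*G)=G\ge0$. Integrating by parts,
\[
H(x)=\begin{cases}
\frac12G(x)+0.76\int_0^x(x-t)\,m(t)\,dt&x<1,\\[2pt]
0.8\,m(x-1)+0.76\int_{x-1}^x(x-t)\,m(t)\,dt&x\ge1.
\end{cases}
\]

\emph{The range $x<1$.} From $m(t)\ge1-0.59t^2$, we get $H(x)\ge1.18-0.04x^4$. On the other hand, $m''+G=1.18-0.04x^2$.

\emph{The range $1\le x\le2$.} For $x\ge1$, extending the integral only adds a nonpositive term. So
\[
H(x)\ge\widetilde H(x):=0.8\,m(x-1)+0.76\int_{x-1}^\infty(x-t)\,m(t)\,dt.
\]
We use the following values:
\begin{gather*}
m(1-u)=0.47+0.94u-0.23u^2-0.24u^3+0.06u^4\qquad(0\le u\le1),\\
\int_1^\infty m=1.25\Big(\tfrac{0.17}3+\tfrac{0.305}4+\tfrac{0.055}5-\tfrac{0.06}6\Big)=0.167395\ldots,\\
\int_1^\infty(t-1)\,m(t)\,dt=1.5625\Big(\tfrac{0.17}{12}+\tfrac{0.305}{20}+\tfrac{0.055}{30}-\tfrac{0.06}{42}\Big)=0.046595\ldots.
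\end{gather*}
For $u\in[0,1]$, with each coefficient accurate to within $10^{-6}$, they give
\begin{align*}
\widetilde H(2-u)={}&0.467808+0.981979u-0.0054u^2-0.369333u^3\\
&+0.016967u^4+0.01824u^5-0.00152u^6.
\end{align*}
For $u\in(-1/4,1]$, we have exactly
\[
m''(2-u)=0.462592+0.9984u-0.024576u^2-0.393216u^3.
\]
On $[0,1]$, the terms of degree at least three in the difference have a nonnegative sum. Hence
\[
\widetilde H(2-u)-m''(2-u)\ge0.0052-0.0165u+0.019u^2>0,
\]
because $0.0165^2<4\cdot0.0052\cdot0.019$.

\emph{The range $2\le x<2.25$.} The function $\widetilde H$ is $C^1$. On this range, its second derivative is $(0.8m''-0.76m'-0.76m)(x-1)$. This is positive, since $m''\ge0.54$, $m'\le0$, and $m\le0.47$ on $[1,1.25]$. So $\widetilde H$ lies above its tangent at $x=2$. For $u\in(-1/4,0]$, we obtain
\[
\widetilde H(2-u)\ge0.4678+0.982u\ge0.4673+0.9984u\ge m''(2-u).
\]

\emph{The range $x\ge2.25$.} Here $m''+G=0\le H$. This proves~\eqref{eq:sub}.
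\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:randmenu}]
We prove the two bounds separately.

\paragraph{Part I: The Upper Bound}
Let $L:=\sqrt{3\delta}$ and $\beta:=1-e^{-L}$, and fix $\epsilon>0$. Choose finitely many types $c^i$, with $v_i:=\OPT(c^i)$, such that every $c\in\cC$ has an index $i$ with $\|c-c^i\|_\infty\le\epsilon$ and $|\OPT(c)-v_i|\le\epsilon$. Let $p^i$ be optimal for $c^i$, and let $u_i:=\Ua(p^i,c^i)$.

By continuity, there is a number $\bar u$ such that
\[
\max_i\,(u_i-\bar u)\,e^{2\beta v_i/\delta}=\max_i\,(\bar u-u_i)\,e^{2\beta v_i/\delta}.
\]
If $u_i=\bar u$, let $j:=i$ and $q_i:=0$. Otherwise, let $j$ be a maximizer on the side of $\bar u$ opposite to $u_i$, and define $q_i\in(0,1)$ by $(1-q_i)u_i+q_iu_j=\bar u$. With $x:=\beta(v_i-v_j)/\delta$, the choice of $j$ gives $|u_j-\bar u|\ge e^{2x}|u_i-\bar u|$. So $q_i\le1/(1+e^{2x})$. As $1+e^{2x}\ge2(1+x)$, in all cases
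\[
q_i\big(\delta+\beta(v_i-v_j)\big)\le\delta/2.
\]

Let $\Gamma$ contain, for each $i$, the lottery that offers $p^j$ with probability $q_i$ and $p^i$ otherwise. By~\eqref{eq:close}, every type has $\Ua(\Gamma,c)\le\bar u+\delta$. A type $c$ with index $i$ can select the $i$-th lottery and copy the actions of $c^i$ and $c^j$. Thus
\[
\Ua(\Gamma^\beta,c)\ge(1-q_i)(u_i+\beta v_i-\epsilon)+q_i(u_j+\beta v_j-\delta)\ge\bar u+\beta v_i-\delta/2-\epsilon.
\]
Lemma~\ref{lem:lin} gives a menu with regret at most $\epsilon+1-\beta/L_K+(3\delta/2+\epsilon)/L_K$. Let $K\to\infty$ and $\epsilon\to0$. Since $1-\beta/L\le L/2$, the limit is at most $L/2+3\delta/(2L)=\sqrt{3\delta}$.

\paragraph{Part II: The Hard Instance}
Fix $\rho\in(0,\sqrt3)$. Choose $T\in(0,1/10]$, $\Delta>0$, and an integer $N$ such that
\begin{equation}\label{eq:choice}
\Delta\Big(\sqrt3-\Delta-\frac\rho{1-5T}\Big)>\frac1N.
\end{equation}
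These parameters stay fixed as $\delta\to0$. Constants hidden in $O(\cdot)$ depend only on them.

Let $Q(x):=\frac12(\sqrt3-x)_+^2$. For $\sigma\in\{\pm1\}$ and $a,x\ge0$, define
\[
\psi_{\sigma,a}(x):=Q(x)-\tfrac12+\tfrac\sigma2\big(1-\mu_a(x)\big).
\]
By Lemma~\ref{lem:process}, $|\mu_a'|\le2\sqrt3$, and $\psi_{\sigma,a}$ is convex with slopes in $[-2\sqrt3,0]$. It starts at $\psi_{\sigma,a}(0)=1$. From $\sqrt3$ on, it equals $0$ if $\sigma=1$ and $-1$ if $\sigma=-1$. Any two of these functions, or one of them and the zero function, differ by at most $1$.

We use a block instance with $N$ blocks of each sign. A type $c$ is specified by its own block, whose sign we call $\ell$, and by a number $a\ge0$. On every other block $j$, we let
\[
I_{c,j}(z):=\inf_{x\ge0}\big\{\psi_{\ell\ell_j,a}(x)+xz\big\}.
\]
These functions meet the requirements of Definition~\ref{def:block}. Let $\phi_{c,j}(x):=\max_{z\in[0,4]}\{I_{c,j}(z)-xz\}$. On the own block, $\phi_{c,j}(x)=4(-x)_+$. On the other blocks, $\phi_{c,j}(x)=\psi_{\ell\ell_j,a}(x)$ for $x\ge0$, and $\phi_{c,j}(x)=1+4|x|$ for $x<0$.

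\paragraph{Part III: The Imitating Type}
Given $c$, draw $(\chi,a')$ as in Lemma~\ref{lem:process}(iii). Let $c'$ be the type with parameter $a'$ whose own block is uniform among the blocks of sign $\chi\ell$. Notice that $\E\chi=\mu_a(\Delta)$. We claim that, for every block $j$, every real $x$, and every $z$ attaining $\phi_{c,j}(x)$,
\begin{equation}\label{eq:key}
\E\,\phi_{c',j}(x)-\phi_{c,j}(x)\ge\Delta\big(\sqrt3-\Delta-x_+-z\big)-\frac{\ell\ell_j}2\big(1-\mu_a(\Delta)\big)-\frac1N.
\end{equation}

Suppose that $x\ge0$, and let $\sigma:=\ell\ell_j$. Block $j$ is the own block of $c'$ with probability at most $1/N$, and $\psi\le1$. Hence
\begin{align*}
\E\,\phi_{c',j}(x)+\tfrac1N&\ge\E\,\psi_{\chi\sigma,a'}(x)\\
&=\psi_{\sigma,a}(x+\Delta)+Q(x)-Q(x+\Delta)-\tfrac\sigma2\big(1-\mu_a(\Delta)\big).
\end{align*}
We have $\psi_{\sigma,a}(x+\Delta)\ge\phi_{c,j}(x+\Delta)\ge\phi_{c,j}(x)-\Delta z$. On the own block, the first inequality uses $\psi_{1,a}\ge0$. Also $Q(x)-Q(x+\Delta)\ge\Delta(\sqrt3-\Delta-x)$. This proves~\eqref{eq:key} for $x\ge0$.

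If $x<0$, then $z=4$, and the left side of~\eqref{eq:key} is at least $-1/N$. The right side is at most $\Delta(2\sqrt3-4)-1/N$, because $1-\mu_a(\Delta)\le2\sqrt3\Delta$. The claim follows.

\paragraph{Part IV: The Maximum Principle}
Suppose, for a contradiction, that there is a menu $\Gamma$ of randomized signal contracts under which every type has a best response with $\E\cL\le\rho\theta$. Fix these responses. When the action is $a_0$, we count $x_++z$ and $\ell_j$ as zero. Let $S_c$ be the expected sign $\ell_j$ of the block in which $c$ plays.

By Lemma~\ref{lem:block}, each type plays $a_0$ with probability $O(\theta)$, and
\[
\E[x_++z]\le\frac\rho{1-5T}+O(\theta),\qquad\Ua(\Gamma,c)=\frac T4(1+S_c)+O(\theta).
\]
By~\eqref{eq:close}, there is therefore a single number $S$ such that $S_c=S+O(\theta)$ for all types.

Type $c'$ can select the same element of the menu as $c$. Under each realized contract, it can then play $a_0$ if $c$ does, and otherwise its best action in the block chosen by $c$. By~\eqref{eq:blockutil} and~\eqref{eq:key},
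\[
\frac{\E\,\Ua(\Gamma,c')-\Ua(\Gamma,c)}{\delta}\ge\Delta\Big(\sqrt3-\Delta-\frac\rho{1-5T}\Big)-\frac{\ell S}2\big(1-\mu_a(\Delta)\big)-\frac1N-O(\theta).
\]
Define the potential $\Psi(c):=\Ua(\Gamma,c)/\delta-\ell S/2$, which is bounded over the types. The sign of $c'$ has mean $\ell\mu_a(\Delta)$, so the term containing $S$ cancels:
\[
\E\,\Psi(c')-\Psi(c)\ge\Delta\Big(\sqrt3-\Delta-\frac\rho{1-5T}\Big)-\frac1N-O(\theta).
\]
For small $\delta$, condition~\eqref{eq:choice} makes the right side a positive number that does not depend on $c$. This is impossible when $\Psi(c)$ is close enough to $\sup\Psi$.

Thus, for every menu, some type has a best response with $\E\cL>\rho\sqrt\delta$. Lemma~\ref{lem:reduction} with $\eta=0$ gives $\rho_{\cMr}(\delta)\ge\rho\sqrt\delta$ for all small $\delta$. As $\rho<\sqrt3$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
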